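\documentclass{amsart}
\usepackage{amssymb,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\bA}{\mathbb A}
\newcommand{\bp}{\bar\partial}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Res}{Res}

\title[Traces of differential operators over holomorphic maps]
{A Lefschetz--Riemann--Roch formula for differential operators over
arbitrary holomorphic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $T$ be a holomorphic differential operator over a holomorphic
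self-map $f$ of a compact complex manifold. We write the Lefschetz
number of $T$ as the integral of a current supported on the fixed
locus of $f$, which may be singular, non-reduced and of any dimension.
The current is obtained by evaluating the Hochschild cocycle of
Feigin, Felder and Shoikhet on residues of the kernel of $T$. For the
identity map it is the differential form of Engeli and Felder. The
formula also holds for correspondences and for coherent sheaves.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Let $f\colon X\to X$ be a holomorphic self-map of a compact complex
manifold of dimension $n$, and let $E$ be a holomorphic vector bundle
of rank $r$ on $X$. A \emph{differential operator over $f$} is a map
of sheaves $T\colon f^{-1}E\to E$ which is locally of the form
\[
Tu=\sum_{|\gamma|\le m}a_\gamma\cdot(\partial^\gamma u)\circ f,
\]
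with holomorphic matrices $a_\gamma$. It acts on the cohomology of $E$
and has a \emph{Lefschetz number}
\[
L(T)=\sum_{k=0}^n(-1)^k\tr\bigl(T\,|\,H^k(X,E)\bigr).
\]
For $f=\mathrm{id}$, Engeli and Felder \cite{EF} proved that
\begin{equation}\label{e-EF}
L(T)=\frac1{(2\pi i)^n}\int_X\tau(\hat T,\omega,\dots,\omega).
\end{equation}
Here $\tau$ is the Hochschild $2n$-cocycle of \cite{FFS}, $\hat T$ is
the Taylor expansion of $T$ in a smooth family of formal coordinates
and frames, and $\omega$ is the associated flat connection form. We
extend this formula to every holomorphic map $f$, with no hypothesis
on its fixed points.

The extension has two ingredients. Choose a finite holomorphic atlas
and a subordinate partition of unity. Let $z_1,z_2,\dots$ be a list of
all coordinate functions of all the charts. Let $U_j$ be the domain of
the chart to which $z_j$ belongs, and $\rho_j$ the corresponding
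member of the partition of unity. Near the diagonal of $X\times X$ put
\begin{equation}\label{e-vsh}
v_j(x,x')=z_j(x)-z_j(x'),\qquad s_j=\rho_j(x)\,\bar v_j,\qquad
h=\sum_js_jv_j.
\end{equation}
For $J=\{j_1<\dots<j_p\}$ write
$\bp s_J=\bp s_{j_1}\wedge\dots\wedge\bp s_{j_p}$, and similarly for
other products of odd elements. The first ingredient is the family of
\emph{residues}
\begin{equation}\label{e-R}
R_J(T)=\lim_{t\to\infty}t^{|J|}e^{-th}\,\bp s_J\cdot T,
\end{equation}
where the dot denotes multiplication of the Schwartz kernel of $T$ by
a form. The second ingredient is a family of maps $\chi_J$ from
differential operators to forms or currents. It is defined with the
help of odd variables $\theta_j$ by
\begin{equation}\label{e-chiJ}
\tau(\hat P,A,\dots,A)=\sum_J\theta_J\,\chi_J(P),\qquad
A=\omega-\sum_j\theta_j\hat z_j.
\end{equation}

\begin{thm}\label{t-main}
Let $f\colon X\to X$ be any holomorphic map and $T$ a differential
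operator over $f$. The limits \eqref{e-R} exist. They are differential
operators on $X$ whose coefficients are $(0,|J|)$-currents supported
on $\Fix(f)$, and
\[
L(T)=\frac1{(2\pi i)^n}\int_X\chi(T),\qquad
\chi(T)=\sum_J\chi_J\bigl(R_J(T)\bigr).
\]
The contribution of each connected component of $\Fix(f)$ to the
integral is independent of all choices.
\end{thm}

If $f=\mathrm{id}$, then $R_\varnothing(T)=T$ and the other residues
vanish, so that $\chi(T)$ is exactly the integrand of \eqref{e-EF}.
Call a component $Z$ of $\Fix(f)$ \emph{nondegenerate} if it is a
submanifold and $1-df$ is invertible on its normal bundle. Such a
component contributes the integral of a smooth, locally computable
form on $Z$. An isolated fixed point of any multiplicity contributes a
sum of Grothendieck residues. These two cases are treated in
Section~\ref{s-eval}. They do not exhaust even the automorphisms of
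the projective plane: the fixed scheme of
$[x_0:x_1:x_2]\mapsto[x_0+x_1:x_1:x_2]$ is a line with an embedded
point, and $df$ acts as the identity on the normal bundle of the line.

It is not essential that $f$ be single-valued, or that $E$ be locally
free.

\begin{thm}\label{t-ext}
\begin{enumerate}
\item[(a)] Let $C$ be a compact complex manifold of dimension $n$ and
$p,q\colon C\to X$ holomorphic maps. Theorem~\ref{t-main} holds for
differential operators over the correspondence $(p,q)$, with $\Fix(f)$
replaced by $\{p(c):p(c)=q(c)\}$.
\item[(b)] Let $\cF$ be a coherent sheaf on $X$ and
$T\colon f^{-1}\cF\to\cF$ a differential operator over a holomorphic
map $f$. Then $T$ lifts to an operator $\tilde T$ on a graded bundle
with flat $\bp$-superconnection representing $\cF$. The current
$\chi(\tilde T)$, defined by the same formulas, is supported on
$\Fix(f)$, and $L(T)=(2\pi i)^{-n}\int_X\chi(\tilde T)$.
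\end{enumerate}
\end{thm}

The terms are defined in \ref{ss-corr} and Section~\ref{s-coh}.
Part (a) includes meromorphic self-maps. Part (b) includes, for
$f=\mathrm{id}$, differential operators on singular projective
varieties.

To prove the theorems we define $\chi(K)$ for all operators $K$ in a
class which we call tame. It contains $T$ and the smoothing operators,
and it is large enough to contain a homotopy from $T$ to a smoothing
operator. The cocycle condition for $\tau$ implies
$d\chi(K)=\chi([\bp,K])$. On a smoothing operator only the
normalization of $\tau$ matters, and $\chi$ turns out to be
$(2\pi i)^n$ times the supertrace of the kernel on the diagonal. We do
not use \eqref{e-EF}. We thus obtain a new proof of it, which needs
resolution of singularities but neither heat kernel expansions nor the
Hochschild homology of the sheaf of differential operators.

Formula \eqref{e-EF} was conjectured by Feigin and Shoikhet; see
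\cite{R} for another approach and \cite{Ch} for an algebraic
counterpart. The closest result to Theorem~\ref{t-main} is due to
Felder and Tang \cite{FT}. They give a density on the fixed manifold
when $f$ belongs to a compact group acting with finite isotropy
groups. Their proof uses invariant metrics and the local linearization
of $f$, and all fixed components are then nondegenerate. For operators
of order zero, the contributions of simple fixed points were computed
by Atiyah and Bott \cite{AB}, those of arbitrary isolated fixed points
by Toledo \cite{T}, and those of nondegenerate components by Toledo
and Tong \cite{TT2}. Kondyrev and Prikhodko \cite{KP} treat perfect
complexes and direct images, again in order zero and under the
nondegeneracy hypothesis. Lefschetz numbers are known in great
generality to be integrals of abstractly defined cohomology classes
with supports, see \cite{G,KS,RTT}. What we add is a formula for the
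local terms. We know of no earlier one for operators of positive order
along a positive-dimensional fixed locus of a general map.

Several of our tools are borrowed. The maps $\chi_J$ are
antisymmetrizations of the chain maps of \cite[\S2.5]{EF}. The use of
singular kernels in Riemann--Roch problems goes back to
\cite{TT1,BS}. The forms in \eqref{e-R} are modelled on the Gaussian
Thom form of \cite{MQ}, and their limits are residue currents of
Bochner--Martinelli type, as in \cite{PTY,A}. Tame currents are a
variant of the pseudomeromorphic currents of Andersson and Wulcan
\cite{AW1,AW2}, and Lemma~\ref{l-tame} and Proposition~\ref{p-limit}
adapt standard arguments of that theory.

\section{The Hochschild cocycle and operators with current
coefficients}\label{s-cocycle}
\subsection{The cocycle}
Let $\cD_n=\C[[y_1,\dots,y_n]][\partial_{y_1},\dots,\partial_{y_n}]$.
By \cite{FFS}, see \cite[\S2.1]{EF}, there is an explicit linear form
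$\tau_{2n}$ on $\cD_n^{\otimes(2n+1)}$ which, on arguments of bounded
order, involves only finitely many Taylor coefficients, and which has
the following properties.
\begin{enumerate}
\item[(i)] It vanishes on Hochschild boundaries, and
$\tau_{2n}(D_0,\dots,D_{2n})=0$ if $D_k=1$ for some $k\ge1$.
\item[(ii)] It is $GL_n(\C)$-invariant, and for every linear vector
field $a$,
\[
\sum_{k=1}^{2n}(-1)^k
\tau_{2n}(D_0,\dots,D_{k-1},a,D_k,\dots,D_{2n-1})=0.
\]
\item[(iii)] $\sum_{\sigma\in S_{2n}}\mathrm{sgn}(\sigma)\,
\tau_{2n}(1,u_{\sigma(1)},\dots,u_{\sigma(2n)})=1$, where
$u_{2a-1}=\partial_{y_a}$ and $u_{2a}=y_a$.
\end{enumerate}
We use nothing else about $\tau_{2n}$. If $M_0,\dots,M_{2n}$ are
$r\times r$ matrices over a graded commutative algebra $\Lambda$ with
differential $d$, we set
\[
\tau(M_0\otimes D_0,\dots,M_{2n}\otimes D_{2n})
=\tr(M_0\cdots M_{2n})\,\tau_{2n}(D_0,\dots,D_{2n}).
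\]
The entries of $M_0$ may also lie in a differential graded
$\Lambda$-module. Below, $\Lambda$ is generated by smooth forms and
closed odd variables $\theta_j$, and $M_0$ has current coefficients.
We write $\tau_A(Q)=\tau(Q,A,\dots,A)$. All commutators are graded.

\begin{lemma}\label{l-MC}
If $A$ is odd and $dA+A^2=0$, then $d\tau_A(Q)=\tau_A(dQ+[A,Q])$.
\end{lemma}
\begin{proof}
Let $\Sigma=\sum_{k=1}^{2n}(-1)^k\tau(Q,A,\dots,A^2,\dots,A)$, where
$A^2$ replaces the $k$th $A$. The Leibniz rule gives
$d\tau_A(Q)=\tau_A(dQ)+(-1)^{|Q|}\Sigma$. The cocycle condition for
the chain $(Q,A,\dots,A)$, with $2n+1$ entries $A$, reads
\[
\tau_A(QA)+\Sigma-(-1)^{|Q|}\tau_A(AQ)=0.
\]
Hence $(-1)^{|Q|}\Sigma=\tau_A([A,Q])$.
\end{proof}

\subsection{Formal geometry}\label{ss-formal}
As in \cite[\S2.3]{EF}, choose a smooth family $\phi$ of formal
coordinates and formal frames of $E$ at the points of $X$. Fix local
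frames of $TX$ and $E$. In terms of holomorphic coordinates $w$ and a
holomorphic trivialization, $\phi_x$ consists of a formal change of
coordinates $w=w(x)+\psi_x(y)$, with $\psi_x(0)=0$, and a matrix
$g_x\in GL_r(\C[[y]])$.

Holomorphic derivatives act on $(0,\bullet)$-forms and currents
coefficientwise. This is compatible with changes of coordinates,
because the transition functions of $\Lambda^{0,\bullet}T^*X$ are
antiholomorphic. For an $E$-valued $(0,\bullet)$-current $u$ put
\begin{equation}\label{e-hat}
\hat u=g^{-1}\sum_\gamma\frac{\psi^\gamma}{\gamma!}\,\partial^\gamma u.
\end{equation}
The coefficient of each monomial in $y$ is a finite sum. The form
$\omega$ takes values in formal vector fields plus matrix-valued
formal functions, and
\begin{equation}\label{e-flat}
d\omega+\omega^2=0,\qquad(d+\omega)\hat u=\widehat{\bp u}.
\end{equation}
Indeed, for $\psi=y$ and $g=1$ we have
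$\omega=-\sum dw_a\,\partial_{y_a}$ and these equations are immediate.
The general case is a gauge transform of this one.

Let $\cP$ be the sheaf of operators $P=\sum p_\gamma\partial^\gamma$
of finite order, where the $p_\gamma$ are matrices of
$(0,\bullet)$-currents acting by exterior multiplication. Put
$\delta P=[\bp,P]$. The Taylor expansion $\hat P$ is the formal
differential operator with $\widehat{Pu}=\hat P\hat u$ for smooth $u$.
By \eqref{e-flat},
\begin{equation}\label{e-flatP}
d\hat P+[\omega,\hat P]=\widehat{\delta P}.
\end{equation}

\subsection{The maps $\chi_J$}
We define $\chi_J(P)$ for $P\in\cP$ by \eqref{e-chiJ}. Only the
functions $z_j$ with $j\in J$ enter, so $\chi_J$ is defined on
$U_J=\bigcap_{j\in J}U_j$, with $U_\varnothing=X$. It raises degrees
by $2n-|J|$. On operators of bounded order it is given by applying
differential operators with smooth coefficients to the $p_\gamma$. For
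$j\notin J$ define a sign by
$\theta_j\theta_J=\epsilon(j,J)\,\theta_{J\cup j}$.

\begin{proposition}\label{p-chi}
The maps $\chi_J$ do not depend on the local frames, and
\begin{equation}\label{e-dchi}
(-1)^{|I|}d\chi_I(P)=\chi_I(\delta P)-\sum_{j\in I}
\epsilon(j,I\setminus j)\,\chi_{I\setminus j}([z_j,P]).
\end{equation}
If $|J|=n$ and $P$ has order zero, then
\begin{equation}\label{e-norm0}
\theta_J\,\chi_J(P)=\tr(P)\prod_{j\in J}(dz_j\,\theta_j).
\end{equation}
In particular, for $(0,1)$-forms $\mu_j$ and a smooth endomorphism $a$
of $E$,
\begin{equation}\label{e-norm}
\chi_J(\mu_J\,a)=\tr(a)\prod_{j\in J}(\mu_j\wedge dz_j).
\end{equation}
\end{proposition}
\begin{proof}
A change of frames acts on $\hat P$ and $A$ through
$GL_n(\C)\times GL_r(\C)$, which preserves $\tau$, and adds to $A$ a
one-form $\alpha$ with values in linear vector fields plus constant
matrices. The derivative of $\tau_{A+\varepsilon\alpha}(\hat P)$ with
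respect to $\varepsilon$ vanishes, by (ii) for the vector fields and
by (i) for the matrices.

The $\hat z_j$ commute with each other and satisfy
$d\hat z_j+[\omega,\hat z_j]=0$. Hence $dA+A^2=0$. By Lemma~\ref{l-MC}
and \eqref{e-flatP},
\[
d\tau_A(\hat P)=\tau_A\bigl(\widehat{\delta P}\bigr)
-\sum_j\theta_j\,\tau_A\bigl(\widehat{[z_j,P]}\bigr).
\]
The coefficient of $\theta_I$ is \eqref{e-dchi}.

Give $y_a$ weight $1$ and $\partial_{y_a}$ weight $-1$. By invariance
under dilations, $\tau$ vanishes on homogeneous arguments of nonzero
total weight. A term containing $n$ of the $\theta_j$ has $n$
arguments $\omega$, of weight $\ge-1$, and $n$ arguments $\hat z_j$.
The latter may be taken of weight $\ge1$, since their constant terms
drop out by (i). If $P$ has order zero, $\hat P$ has weight $\ge0$.
Thus only the lowest parts contribute. Write them as
$-\sum_ae_a\partial_{y_a}$ for $\omega$ and $\sum_ac_{ja}y_a$ for
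$\hat z_j$. The equation $d\hat z_j+[\omega,\hat z_j]=0$ at $y=0$ says
that $dz_j=\sum_ac_{ja}e_a$. With $\eta_a=\sum_jc_{ja}\theta_j$ we may
replace $A$ by $-\sum_a(e_a\partial_{y_a}+\eta_ay_a)$, and (iii) gives
\[
\sum_{|J|=n}\theta_J\chi_J(P)=\tr(P)\prod_a(e_a\eta_a)
=\frac{\tr(P)}{n!}\Bigl(\sum_jdz_j\,\theta_j\Bigr)^n.
\]
This proves \eqref{e-norm0}. For $P=\mu_Ja$, moving $\theta_J$ past
$\mu_J$ gives
$\chi_J(P)=(-1)^n\tr(a)\prod_{j\in J}(dz_j\wedge\mu_j)$, which is
\eqref{e-norm}.
\end{proof}

\section{The density of a tame operator}\label{s-tame}
\subsection{Tame currents}
Let $V$ be a chart of a complex manifold, with coordinates
$w_1,\dots,w_N$, and let $dw=dw_1\wedge\dots\wedge dw_N$. We call a
$(0,\bullet)$-current $\mu$ on $V$ \emph{elementary} if, for all test
forms $\varphi$ of type $(0,\bullet)$,
\begin{equation}\label{e-elem}
\langle\mu,dw\wedge\varphi\rangle=\int_B\frac{d\zeta_1}{\zeta_1}
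\wedge\dots\wedge\frac{d\zeta_d}{\zeta_d}\wedge b\wedge
\Phi^*(\partial^\gamma\varphi).
\end{equation}
Here $B\subset\C^d$ is open, $d\ge0$, the map $\Phi\colon B\to V$ is
holomorphic, and $b$ is a smooth $(0,\bullet)$-form with compact
support in $B$. The integral converges absolutely. Any of the poles
may be cancelled by a factor in $b$.

A current is \emph{tame} if it is locally a finite sum of elementary
ones. Smooth forms are tame. By the Leibniz and chain rules, tameness
is preserved by multiplication by smooth $(0,\bullet)$-forms and does
not depend on the coordinates. It therefore makes sense for currents
with values in a vector bundle.

\begin{lemma}\label{l-tame}
If $\mu$ is tame, so is $\bp\mu$. If moreover $\bp\mu$ is smooth, then
locally there is a tame current $\nu$ such that $\mu-\bp\nu$ is smooth.
\end{lemma}
\begin{proof}
Integrate by parts in \eqref{e-elem}. By the Cauchy--Pompeiu formula,
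$\bp\mu$ is a linear combination of the same expression with $\bp b$
in place of $b$, and of the analogous integrals over the hyperplanes
$\zeta_l=0$. All of these are elementary.

For the second claim we work near a point $x\in\C^N$. After
multiplying by a cut-off function we may assume that $\mu$ has compact
support and that $\bp\mu$ is smooth near $x$. Let
$\mathrm{add}\colon\C^N\times\C^N\to\C^N$ be the addition, and define
convolution by
\[
\langle\mu*\mu',dw\wedge\varphi\rangle
=\langle\mu\boxtimes\mu',dw\wedge dw'\wedge\mathrm{add}^*\varphi\rangle.
\]
The convolution of two elementary currents is elementary: use the map
$\Phi+\Phi'$ on $B\times B'$. The Bochner--Martinelli form
\[
\beta=c_N|w|^{-2N}\sum_a(-1)^a\bar w_a\bigwedge_{l\ne a}d\bar w_l,
\]
normalized so that $\bp\beta$ is the Dirac current, is tame. Indeed,
in the chart $w=\zeta_1(1,\zeta_2,\dots,\zeta_N)$ of the blow-up of
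the origin, $dw\wedge\beta$ is $d\zeta/\zeta_1$ times a smooth
$(0,N-1)$-form. Now
\[
\mu=\pm\bp(\mu*\beta)\pm(\bp\mu)*\beta.
\]
Here $\mu*\beta$ is tame. The last term is smooth near $x$, because
$\beta$ is smooth outside the origin.
\end{proof}

\subsection{Tame operators}
By an \emph{operator} we now mean a continuous linear map $K$ from
$\Omega^{0,\bullet}(X,E)$ to the $E$-valued $(0,\bullet)$-currents. We
put $\delta K=[\bp,K]$. The Schwartz kernel theorem identifies
operators of degree $k$ with $(0,n+k)$-currents on $X\times X$ with
values in $E\boxtimes(E^*\otimes\Omega^n_X)$. We choose the signs so
that $\delta$ corresponds to $\bp$, and exterior multiplication
corresponds to
\[
\bigl(\alpha(x)\wedge\beta(x')\bigr)\cdot K
=(-1)^{k|\beta|}\,\alpha\circ K\circ\beta.
\]
Thus $(\alpha(x)-\alpha(x'))\cdot K=[\alpha,K]$. The words smooth,
tame and support, applied to $K$, refer to its kernel.

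Forms and currents have the same cohomology, so an operator $K$ of
degree zero with $\delta K=0$ has a Lefschetz number $L(K)$. For a
smooth operator $S$ of degree zero, let $\str_\Delta S$ be the
supertrace of its kernel on the diagonal. It is the $2n$-form with
$\int_X\lambda\,\str_\Delta S=\Str(\lambda\circ S)$ for all
$\lambda\in C^\infty(X)$.

\begin{lemma}\label{l-smooth}
Let $K$ be tame of degree zero, with $\delta K=0$, and let
$\mathcal N\subset X\times X$ be an open neighbourhood of $\supp K$.
Then $K=S+\delta H$, where $S$ is smooth, $H$ is tame, and both have
compact support in $\mathcal N$. Moreover
$L(K)=\int_X\str_\Delta S$.
\end{lemma}
\begin{proof}
By Lemma~\ref{l-tame}, tame kernels modulo smooth kernels form an
exact bounded complex of sheaves. All the sheaves involved are
$C^\infty$-modules. Hence the compactly supported sections over
$\mathcal N$ form an exact complex, and they lift to compactly
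supported tame kernels. This gives $H$ and $S$. Clearly $\delta S=0$
and $L(S)=L(K)$.

By Hodge theory $1=\Pi+\delta\Gamma$, where $\Pi$ is the harmonic
projection and $\Gamma$ is pseudodifferential. Thus
$S=S\Pi+\delta(S\Gamma)$ with $S\Gamma$ smooth, and
$\Str S=\Str(S\Pi)=L(S)$.
\end{proof}

\subsection{Residues}\label{ss-res}
Let $W$ be the complement of
$\bigcup_j\supp\rho_j\times(X\setminus U_j)$ in $X\times X$. It is an
open neighbourhood of the diagonal. The functions $s_j$ and $s_jv_j$
of \eqref{e-vsh} extend by zero to smooth functions on $W$, and $h$ is
positive on $W$ off the diagonal.

Let $V$ be a small coordinate ball, with coordinates $w$, and put
$\xi_a=w_a(x)-w_a(x')$. We may assume that, for each $j$, either
$\rho_j=0$ on $V$ or $V\subset U_j$. In the second case
$v_j=\sum_ac_{ja}\xi_a$ with $c_{ja}$ holomorphic on $V\times V$. Then
\begin{equation}\label{e-local}
s_j=\sum_a\rho_j\bar c_{ja}\,\bar\xi_a,\qquad
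h=\sum_{a,b}h_{ab}\,\xi_a\bar\xi_b,\qquad
h_{ab}=\sum_j\rho_jc_{ja}\bar c_{jb}.
\end{equation}
On the diagonal $c_{ja}=\partial z_j/\partial w_a$, so the matrix
$(h_{ab})$ is positive definite if $V$ is small enough.

We call a family of forms $G_t$ on $V\times V$ \emph{Gaussian} if it
is $e^{-th}$ times a polynomial in the $t\bar\xi_a$ and the
$t\,d\bar\xi_a$, whose coefficients are smooth $(0,\bullet)$-forms
independent of $t$. By \eqref{e-local}, the family
$t^{|J|}e^{-th}\bp s_J$ is Gaussian, and holomorphic derivatives of
Gaussian families are Gaussian. Our analytic input is the following
result, whose proof is given in Appendix~\ref{a-limit}.

\begin{proposition}\label{p-limit}
If $G_t$ is Gaussian and $\mu$ is a tame current on $V\times V$, then
$G_t\wedge\mu$ converges to a current as $t\to\infty$.
\end{proposition}

Thus, for any tame operator $K$, the limit
\[
R_J(K)=\lim_{t\to\infty}t^{|J|}e^{-th}\,\bp s_J\cdot K
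\]
exists on $W$. It is supported on the points $(x,x)\in\supp K$ with
$x\in\supp\rho_j$ for all $j\in J$. We extend it by zero to
$X\times X$.

\begin{lemma}\label{l-P}
The operators $R_J(K)$ belong to $\cP(X)$.
\end{lemma}
\begin{proof}
An operator supported on the diagonal is a differential operator with
distribution coefficients. If $G_t$ is Gaussian, so are
$t\bar\xi_aG_t$ and $t\,d\bar\xi_a\wedge G_t$. Applying
Proposition~\ref{p-limit} to these families and dividing by $t$, we
get $\bar\xi_a\cdot R_J(K)=0$ and $d\bar\xi_a\cdot R_J(K)=0$. So
$R_J(K)$ commutes with $\bar w_a$, and hence contains no
antiholomorphic derivatives. It also commutes with $d\bar w_a$, and
hence its coefficients act by exterior multiplication.
\end{proof}

We define the \emph{density} of $K$ by
\[
\chi(K)=\sum_J\chi_J\bigl(R_J(K)\bigr).
\]
Each term has compact support in $U_J$ and is extended by zero. If $K$
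has degree $k$, then $\chi(K)$ is a current of degree $2n+k$ on $X$,
supported in $\{x:(x,x)\in\supp K\}$.

\begin{proposition}\label{p-chain}
For every tame operator $K$ we have $d\chi(K)=\chi(\delta K)$.
\end{proposition}
\begin{proof}
We have $\bp h=\sum_jv_j\,\bp s_j$, and multiplication of a kernel by
$v_j$ is the commutator with $z_j$. The Leibniz rule therefore gives,
in the limit,
\[
\delta R_J(K)=(-1)^{|J|}R_J(\delta K)
-\sum_{j\notin J}\epsilon(j,J)\,[z_j,R_{J\cup j}(K)].
\]
Put $\Sigma=\sum_J\sum_{j\notin J}(-1)^{|J|}\epsilon(j,J)\,
\chi_J([z_j,R_{J\cup j}(K)])$. Apply \eqref{e-dchi} to $P=R_I(K)$,
multiply by $(-1)^{|I|}$ and sum over $I$. The left-hand sides add up
to $d\chi(K)$. The first terms on the right add up to
$\chi(\delta K)-\Sigma$. The remaining terms, in which $I=J\cup j$,
add up to $\Sigma$.
\end{proof}

\section{On smooth kernels the density is the supertrace\dots}
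\begin{proposition}\label{p-smooth}
If $S$ is smooth of degree zero, then
$\chi(S)=(2\pi i)^n\str_\Delta S$.
\end{proposition}
\begin{proof}
Both sides depend only on the germ of $S$ along the diagonal. By a
partition of unity we may assume that $S$ has compact support in
$V\times V$, with $V$ as in \ref{ss-res}. Let $|dw|$ be Lebesgue
measure. For a continuous function $F$ with compact support,
\[
\lim_{t\to\infty}\int t^ne^{-th(x,x')}F(x,x')\,|dw'|
=\frac{\pi^n}{\det h_{ab}(x,x)}\,F(x,x),
\]
uniformly in $x$. Hence $R_J(S)=0$ for $|J|<n$. For $|J|>n$ it
vanishes because of its degree. For $|J|=n$ it has order zero, and it
depends only on the values of the kernel $\bp s_J\cdot S$ at the
points of the diagonal.

At these points $\bp s_j=\sum_a\rho_j\bar c_{ja}\,d\bar\xi_a$, so
$\bp s_J\wedge d\bar\xi_a=0$ there if $|J|=n$. Thus $\chi$ vanishes on
the operators $d\bar\xi_a\cdot S'=[d\bar w_a,S']$, with $S'$ smooth of
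degree $-1$. So does $\str_\Delta$, since the supertrace of a
commutator is zero. We may therefore replace each $d\bar w_a(x)$ in
the kernel of $S$ by $d\bar w_a(x')$. Then $S$ vanishes on forms of
positive degree, and on sections it is given by
$Su(x)=\int S(x,x')u(x')\,|dw'|$. We obtain
\[
R_J(S)=\frac{\pi^n}{\det h_{ab}}\,\mu_J\,S(x,x),\qquad
\mu_j=\rho_j\,d\bar z_j,\quad|J|=n.
\]
By \eqref{e-norm},
\[
\chi(S)=\frac{\pi^n\tr S(x,x)}{\det h_{ab}}\cdot\frac1{n!}
\Bigl(\sum_j\rho_j\,d\bar z_j\wedge dz_j\Bigr)^n.
\]
The form in parentheses equals $\sum h_{ab}\,d\bar w_b\wedge dw_a$.
Its $n$th power divided by $n!$ is $(2i)^n\det(h_{ab})\,|dw|$. Hence
$\chi(S)=(2\pi i)^n\tr S(x,x)\,|dw|$.
\end{proof}

\section{\dots so its integral is the Lefschetz number}
\begin{thm}\label{t-tame}
Let $K$ be a tame operator of degree zero with $\delta K=0$. Then
\[
L(K)=\frac1{(2\pi i)^n}\int_X\chi(K).
\]
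If $N_1,\dots,N_k\subset X$ are disjoint open sets covering
$\{x:(x,x)\in\supp K\}$, then each $\int_{N_l}\chi(K)$ is independent
of $\phi$, of the atlas and of the partition of unity.
\end{thm}
\begin{proof}
Let $\mathcal N$ be the complement in $X\times X$ of the set of points
$(x,x)$ with $x\notin\bigcup N_l$. Write $K=S+\delta H$ as in
Lemma~\ref{l-smooth}. By Propositions \ref{p-chain} and
\ref{p-smooth},
\[
\chi(K)=(2\pi i)^n\str_\Delta S+d\chi(H),
\]
and $\chi(H)$ has compact support in $\bigcup N_l$. Therefore
\[
\int_{N_l}\chi(K)=(2\pi i)^n\int_{N_l}\str_\Delta S.
\]
The right-hand side involves none of the choices. Its sum over $l$ is
$(2\pi i)^nL(K)$ by Lemma~\ref{l-smooth}.
\end{proof}

The last identity also shows that our local terms agree with those
obtained by smoothing $K$ near its support, in the manner of
\cite{AB,T}.

\subsection{Proof of Theorem \ref{t-main}}\label{ss-proof}
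The operator $T$ acts on the Dolbeault complex by
$Tu=\sum a_\gamma f^*(\partial^\gamma u)$. This commutes with $\bp$
and induces the given action on sheaf cohomology. The kernel of $T$ is
supported on the graph of $f$. Locally it is a sum of currents
\eqref{e-elem} with $\Phi=(\mathrm{id},f)$ and no poles, so it is
tame. The theorem now follows from Proposition~\ref{p-limit},
Lemma~\ref{l-P} and Theorem~\ref{t-tame}.\qed

\medskip
Since $s_j$ is antiholomorphic in $x'$, the residues are given near
$\Fix(f)$ by
\begin{equation}\label{e-explicit}
R_J(T)u=\lim_{t\to\infty}t^{|J|}\,(\mathrm{id},f)^*\bp s_J\,
\sum_\gamma a_\gamma(x)\,\partial_{x'}^\gamma
\bigl(e^{-th(x,x')}u(x')\bigr)\Big|_{x'=f(x)}.
\end{equation}
If $f=\mathrm{id}$, then $\bar\xi_a\cdot T=0$ and
$d\bar\xi_a\cdot T=0$. By \eqref{e-local}, the forms $\bp s_j$ and
$e^{-th}-1$ lie in the ideal generated by the $\bar\xi_a$ and
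$d\bar\xi_a$. Hence $R_\varnothing(T)=T$, the other residues vanish,
and we recover \eqref{e-EF}.

\subsection{Proof of Theorem \ref{t-ext}(a)}\label{ss-corr}
A \emph{differential operator over $(p,q)$} is given by a holomorphic
bidifferential operator
\[
\mathcal B\colon p^{-1}(E^*\otimes\Omega_X^n)\times q^{-1}E
\to\Omega^n_C.
\]
Locally $\mathcal B(\beta,u)$ is a finite sum of holomorphic $n$-forms
on $C$, each multiplied by the pull-backs of a derivative of a
component of $\beta$ and of a derivative of a component of $u$. It
extends to the Dolbeault complexes, and defines an operator $T$ by
\[
\int_X\beta\wedge Tu=\int_C\mathcal B(\beta,u).
\]
An example is $T=p_*\circ a\circ q^*$ for a bundle map
$a\colon q^*E\to p^*E$. For a meromorphic map one takes for $C$ a
desingularization of the graph.

By the Stokes theorem $\delta T=0$. The kernel of $T$ is supported on
the image of $\Phi=(p,q)$ and is tame by its definition. Thus
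Theorem~\ref{t-tame} applies.\qed

\section{Nondegenerate components and isolated fixed points}
\label{s-eval}
Let $T$ be a differential operator of order at most $m$ over $f$.

\begin{proposition}\label{p-nondeg}
Let $Z$ be a nondegenerate component of $\Fix(f)$, and let
$\varpi\colon N\to Z$ be the projection of a small smooth tubular
neighbourhood. Then $\varpi_*\chi(T)$ is a smooth form on $Z$. Its
value at a point depends only on finitely many derivatives, at that
point, of $f$, of the coefficients of $T$ and of the auxiliary data.
\end{proposition}
\begin{proof}
We work in a chart near a point of $Z$ and put $h_f(x)=h(x,f(x))$. The
coefficient of $\partial^\gamma$ in $R_J(T)$ is obtained by applying
the operator $(-\xi)^\gamma\cdot R_J(T)/\gamma!$ to constant sections.
By \eqref{e-explicit} it is the limit of $e^{-th_f}$ times a
polynomial in $t$ with smooth, locally determined coefficients. For
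$|\gamma|\ge m$ this expression is bounded by a sum of terms
$Ct^{|J|+l}h_f^{\,l+(|\gamma|-m)/2}e^{-th_f}$, $0\le l\le m$. Hence
$R_J(T)$ has order at most $m+2|J|$. Applying the differential
operators $\chi_J$ to the remaining coefficients, we get
\[
\chi(T)=\lim_{t\to\infty}e^{-th_f}\sum_kt^k\beta_k,
\]
with finitely many smooth, locally determined forms $\beta_k$.

By nondegeneracy, the Hessian of $h_f$ is positive definite in the
directions normal to $Z$. By Laplace's method, the fibre integral of
$e^{-th_f}\sum t^k\beta_k$ has an asymptotic expansion in decreasing
powers of $t$, locally uniformly on $Z$. Its coefficients are smooth
and depend on finitely many derivatives of $h_f$ and the $\beta_k$ at
the point. Since the fibre integral converges weakly, the positive
powers are absent and $\varpi_*\chi(T)$ is the constant term.
\end{proof}

Thus $L(T)$ is the integral of a smooth density over the fixed
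manifold whenever all components are nondegenerate, even if $f$ is
neither invertible nor linearizable. This includes the setting of
\cite{FT}. We do not claim that the two densities agree pointwise.

As a check on the normalization, we derive the classical residue
formula at an isolated fixed point, cf.\ \cite{AB,T}.

\begin{proposition}
Let $x_0$ be an isolated fixed point, $w$ a system of coordinates at
$x_0$ and $\xi=w-w\circ f$. The contribution of $x_0$ to $L(T)$ is
\[
\sum_\gamma\gamma!\,\Res_{x_0}
\frac{\tr(a_\gamma)\,dw_1\wedge\dots\wedge dw_n}
{\xi_1^{\gamma_1+1}\cdots\xi_n^{\gamma_n+1}}.
\]
\end{proposition}
\begin{proof}
Choose the data so that, near $x_0$, only the chart $w$ has a nonzero
partition function, $\psi=y$ and $g=1$. Then $A$ involves only $n$
forms $dw_a$ and $n$ variables $\theta_a$, so only the set $J$ of all
$n$ indices contributes. By counting weights,
$\chi_J(p_\gamma\partial^\gamma)$ is a combination, with constant
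coefficients, of derivatives of $p_\gamma$ of order $|\gamma|$. Hence
only the coefficient of order zero of $R_J(T)$ contributes to the
integral. By \eqref{e-explicit} and \eqref{e-norm}, the contribution is
\[
\lim_{t\to\infty}\frac{t^n}{(2\pi i)^n}\sum_\gamma
\int(t\bar\xi)^\gamma e^{-t|\xi|^2}\tr(a_\gamma)
\prod_a(d\bar\xi_a\wedge dw_a).
\]
The direct image of $\tr(a_\gamma)\,dw$ under the finite map $\xi$ is
a holomorphic form $F_\gamma(\xi)\,d\xi$. Since
$(t\bar\xi)^\gamma e^{-t|\xi|^2}=(-\partial_\xi)^\gamma e^{-t|\xi|^2}$,
the limit is $\sum_\gamma\partial^\gamma F_\gamma(0)$. This is the
stated sum of residues.
\end{proof}

\section{Coherent sheaves}\label{s-coh}
\subsection{Superconnections}
A \emph{cohesive module} is a smooth $\mathbb Z$-graded vector bundle
$E$ of finite rank, together with an operator $\bA$ of total degree
one on $\Omega^{0,\bullet}(X,E)$ which satisfies the Leibniz rule for
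$\bp$ and $\bA^2=0$. Let $\cE$ be the corresponding complex of
sheaves. We use two results of Block \cite{Bl}; see also
\cite[Sections 5 and 6]{BSW}.
\begin{enumerate}
\item[(B1)] Locally $\cE$ is isomorphic, as a differential graded
$\Omega^{0,\bullet}$-module, to the Dolbeault complex of a bounded
complex of holomorphic vector bundles.
\item[(B2)] For compact $X$, the functor $E\mapsto\cE$ is an
equivalence from the homotopy category of cohesive modules, with
$\Omega^{0,\bullet}$-linear morphisms, to $D^b_{\mathrm{coh}}(X)$.
\end{enumerate}

\begin{proposition}\label{p-cohesive}
The definition of $\chi$ and Theorem~\ref{t-tame} extend to cohesive
modules, with $\delta=[\bA,\cdot\,]$, with total degrees, and with the
supertrace in place of the trace in the definition of $\tau$.
\end{proposition}
\begin{proof}
We go through the three places where the holomorphic structure of $E$
was used.

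\emph{Formal geometry.} In a smooth graded frame, $\bA=\bp+\alpha$,
where $\alpha$ is a matrix of $(0,\bullet)$-forms of total degree one
and $\bp\alpha+\alpha^2=0$. Let $u\mapsto u^\sharp$ be the expansion
\eqref{e-hat} with $g=1$, and let $\omega_X$ be the connection form of
the trivial line bundle. In each frame choose a smooth family $g_x$ of
formal matrices of degree zero, with $g_x(0)=1$, in such a way that a
change of frame $u\mapsto ku$ replaces $g$ by $k^\sharp gk^{-1}$.
These conditions are affine, so a partition of unity gives a global
choice. Put
\[
\hat u=g^{-1}u^\sharp,\qquad
\omega=g^{-1}(\omega_X+\alpha^\sharp)g+g^{-1}dg.
\]
From \eqref{e-flat} for the trivial bundle we get $d\omega+\omega^2=0$
and $(d+\omega)\hat u=\widehat{\bA u}$. A change of frame replaces
$\hat u$ by $k\hat u$ and $\omega$ by $k\omega k^{-1}-dk\,k^{-1}$. The
form $\omega$ has total degree one. It differs from $\omega_X$ by a
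multiplication operator, so its part of weight $-1$ is that of
$\omega_X$. Hence the proofs of Lemma~\ref{l-MC} and
Proposition~\ref{p-chi} apply unchanged. So do those of
Lemma~\ref{l-P} and Proposition~\ref{p-chain}.

\emph{Smoothing.} The complex of tame kernels modulo smooth kernels is
still exact. This is a local statement. By (B1) it follows from
Lemma~\ref{l-tame}, using the finite filtration by the degree in the
holomorphic complexes. Hodge theory applies to the elliptic operator
$\bA+\bA^*$. Thus Lemma~\ref{l-smooth} holds.

\emph{Smooth kernels.} Two points in the proof of
Proposition~\ref{p-smooth} change. First, $R_J(S)$ need not vanish for
$|J|>n$. But $\chi_J(R_J(S))$ has type $(n,n)$, and each of the
$2n-|J|<n$ arguments $\omega$ supplies at most one holomorphic
differential, so this current is zero. Second, after $d\bar w_a(x)$
has been replaced by $d\bar w_a(x')$, the kernel may have components
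of antiholomorphic degree $l<n$ in $x'$. These raise the degree in $E$
by $n-l$. They do not contribute to $\str_\Delta S$, and by
\eqref{e-norm0} they do not contribute to $\chi(S)$. For the component
with $l=n$ the calculation is the same as before.
\end{proof}

\subsection{Proof of Theorem \ref{t-ext}(b)}
Let $P^m$ be the sheaf of principal parts of order $m$. It is an
$\cO_X$-bimodule, locally free on both sides. Thus
$J^m=P^m\otimes_{\cO_X}(\cdot)$ is an exact functor, and there is a
natural $\C$-linear map $j^m\colon\cF\to J^m\cF$. A \emph{differential
operator over $f$} of order at most $m$ is a composite
\[
T\colon f^{-1}\cF\xrightarrow{\;j^m\;}f^{-1}J^m\cF\longrightarrow
f^*J^m\cF\xrightarrow{\;a\;}\cF,
\]
where $a$ is $\cO_X$-linear. For vector bundles this is the definition
in the introduction, and for $f=\mathrm{id}$ it is Grothendieck's.

By (B2) there is a cohesive module $E$ with $\cE\simeq\cF$ in
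$D^b_{\mathrm{coh}}(X)$. The Taylor map
$1\otimes u\mapsto\sum_{|\gamma|\le m}
\partial^\gamma u\otimes(w'-w)^\gamma/\gamma!$ extends to an
isomorphism of differential graded $P^m$-algebras
$P^m\otimes_{\cO_X}\Omega^{0,\bullet}\simeq
\Omega^{0,\bullet}\otimes_{\cO_X}P^m$. It makes $J^m\cE$ a
differential graded $\Omega^{0,\bullet}$-module which is locally free
of finite rank. After a choice of smooth splitting, it is therefore a
cohesive module. It represents $J^m\cF$, since $J^m$ is exact.

Let $\cE'$ be the cohesive module obtained by pulling back its bundle
and superconnection by $f$. The natural map $Lf^*J^m\cE\to\cE'$ is a
quasi-isomorphism, as one checks locally using (B1). By (B2) the
morphism
\[
\cE'\simeq Lf^*J^m\cF\longrightarrow f^*J^m\cF
\xrightarrow{\;a\;}\cF\simeq\cE
\]
is represented by an $\Omega^{0,\bullet}$-linear chain map $\tilde a$.
Put $\tilde T=\tilde a\circ f^*\circ j^m$. The maps $j^m$ and
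$f^{-1}\to Lf^*$ are natural, so $\tilde T$ corresponds to $T$ in the
derived category of sheaves of vector spaces. In particular
$L(\tilde T)=L(T)$.

In smooth frames
$\tilde Tu=\sum_{|\gamma|\le m}\tilde a_\gamma\wedge
f^*(\partial^\gamma u)$, where the $\tilde a_\gamma$ are matrices of
smooth $(0,\bullet)$-forms. As in \ref{ss-proof}, $\tilde T$ is tame
and supported on the graph of $f$. Proposition~\ref{p-cohesive}
completes the proof.\qed

\appendix
\section{Existence of the residues}\label{a-limit}
We prove Proposition~\ref{p-limit}. We may assume that $\mu$ is
elementary. For a test form $\varphi$, the family
$\partial^\gamma(G_t\wedge\varphi)$ is again Gaussian. So it suffices
to show that
\begin{equation}\label{e-int}
\int_B\frac{d\zeta_1}{\zeta_1}\wedge\dots\wedge
\frac{d\zeta_d}{\zeta_d}\wedge b\wedge\Phi^*G_t
\end{equation}
converges for every Gaussian family $G_t$. We may take $B$ connected.
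If all $\Phi^*\xi_a$ vanish identically, the integral does not depend
on $t$. Assume that they do not.

\subsection{Reduction to a monomial}
We use principalization of ideals \cite{H,BM}. After shrinking $B$
around $\supp b$, there is a proper modification $B'\to B$, with $B'$
smooth, with the following property. In suitable coordinates centred
at any point of $B'$, the ideal generated by the pull-backs of the
$\xi_a$ is generated by a monomial, and the pull-back of each
$\zeta_l$ is a unit times a monomial. The logarithmic $d$-form in
\eqref{e-int} then pulls back to a holomorphic multiple of the
logarithmic $d$-form of the new coordinates.

By a partition of unity on $B'$ we may therefore assume that $b$ is
supported in a small neighbourhood of the origin and that
$\Phi^*\xi_a=\zeta^\kappa e_a$, with holomorphic functions $e_a$
having no common zero. Then $\Phi^*h=|\zeta^\kappa|^2h_0$, where $h_0$
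is smooth and positive. If $\kappa=0$ the integral tends to zero, so
let $\kappa\ne0$. We have
\[
\Phi^*(t\bar\xi_a)=t\bar\zeta^\kappa\,\bar e_a,\qquad
\Phi^*(t\,d\bar\xi_a)=t\bar\zeta^\kappa\,(d\bar e_a+\bar e_a\lambda),
\qquad\lambda=\sum_l\kappa_l\frac{d\bar\zeta_l}{\bar\zeta_l}.
\]
The constant term of the polynomial in $G_t$ contributes zero in the
limit, by dominated convergence. Since $\lambda\wedge\lambda=0$, the
rest of \eqref{e-int} is a finite sum of integrals
\[
I_t=\int(t\bar\zeta^\kappa)^k\,e^{-t|\zeta^\kappa|^2h_0}\,
\frac{F(\zeta)}{\bar\zeta_l\,\zeta_1\cdots\zeta_d}\,|d\zeta|,
\qquad k\ge1,\quad\kappa_l\ge1,
\]
where $F$ is smooth with compact support near the origin. Terms
without $\lambda$ are included by allowing $F$ to be divisible by
$\bar\zeta_l$.

Say $l=1$. The substitution
$\zeta_1\mapsto h_0^{1/(2\kappa_1)}\zeta_1$ is a diffeomorphism near
the origin, and it multiplies $\zeta_1$ and $\bar\zeta_1$ by a smooth
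positive function. After changing $F$ we may thus assume that $h_0=1$.

\subsection{Polar coordinates}
Write $\zeta_l=r_le^{i\vartheta_l}$. Put $\nu_1=k\kappa_1$, and
$\nu_l=k\kappa_l+1$ for $l>1$. Then
\begin{gather*}
I_t=\int(tr^{2\kappa})^k\,e^{-tr^{2\kappa}}\,\Psi(r)\,
\frac{dr_1}{r_1}\,dr_2\cdots dr_d,\\
\Psi(r)=r^{-k\kappa}\int_{[0,2\pi]^d}
F\,e^{-i\sum\nu_l\vartheta_l}\,d\vartheta.
\end{gather*}
A polynomial of degree less than $\nu_l$ in $\zeta_l,\bar\zeta_l$ has
no Fourier component of frequency $\nu_l$. Applying Taylor's formula
with smooth remainder in each variable in turn, we see that the
angular integral is $r^\nu$ times a continuous function on
$[0,\infty)^d$. Hence $\Psi$ is continuous, with compact support.

For fixed $r_2,\dots,r_d>0$, the substitution $\sigma=tr^{2\kappa}$
turns the integral over $r_1$ into
\[
\frac1{2\kappa_1}\int_0^\infty\sigma^{k-1}e^{-\sigma}\,
\Psi(r_1,\dots,r_d)\,d\sigma,\qquad
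r_1=\Bigl(\frac{\sigma}{t\,r_2^{2\kappa_2}\cdots r_d^{2\kappa_d}}
\Bigr)^{1/(2\kappa_1)}.
\]
This is bounded uniformly in $t,r_2,\dots,r_d$. As $t\to\infty$ it
tends to $(k-1)!\,\Psi(0,r_2,\dots,r_d)/(2\kappa_1)$. By dominated
convergence $I_t$ has a limit. Thus $G_t\wedge\mu$ converges on every
test form, and the limit is a current by the Banach--Steinhaus
theorem.\qed

\end{document}
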